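\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defs}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\mad}{\operatorname{mad}}

\begin{document}

\title{On the Density Threshold for Circular Colouring at Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar case of a conjecture of Jaeger asserts that planar graphs of girth at least $4t$ admit a homomorphism to $C_{2t+1}$. These graphs have maximum average degree below $2+\frac{2}{2t-1}$, but Postle and Smith-Roberge observed that this density alone does not force a homomorphism. We show that it is nevertheless the exact threshold for colouring almost all edges of a graph of large girth. Every graph of girth $g$ and maximum average degree at most $2+\frac{2}{2t-1}$ maps to $C_{2t+1}$ after the deletion of an $O(t^2/g)$ fraction of its edges, while at any larger density a constant fraction may be needed. More generally, we determine the threshold for every circular clique. At maximum average degree $d$, the best target is $K_{p/q}$, where $p/q$ is the least fraction with $\frac{2(p-1)}{2q-1}\geq d$. For graphs of large girth whose small subgraphs are sparse, this same fraction is asymptotically the largest possible circular chromatic number, with no edges deleted.
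\end{abstract}

\section{Introduction and Notation}

A graph is \emph{$H$-colourable} if it admits a homomorphism to $H$. It is \emph{$H$-critical} if it is not $H$-colourable but all its proper subgraphs are. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\mad(G)$ for the largest average degree of a subgraph of $G$. Much of the work on colouring sparse graphs with odd cycles is driven by the planar dual of a conjecture of Jaeger \cite{jaeger}.

\begin{conjecture}\label{conj}
Every planar graph of girth at least $4t$ is $C_{2t+1}$-colourable.
\end{conjecture}

The case $t=1$ is Gr\"otzsch's Theorem, and all other cases are open. Lov\'asz, Thomassen, Wu and Zhang \cite{ltwz} proved that girth $6t$ suffices. Recent work of Jafari \cite{jafari} lowers this to $4t+2$, and Naserasr \cite{naserasr} showed that odd girth $4t+3$ is enough.

By Euler's formula, the graphs in Conjecture \ref{conj} satisfy $\mad(G)<2+\frac{2}{2t-1}$. It is natural to ask how much of the conjecture is explained by this density. Borodin, Kim, Kostochka and West \cite{bkkw} showed that graphs of girth at least $6t-2$ with $\mad(G)<2+\frac{3}{5t-2}$ are $C_{2t+1}$-colourable. Dvo\v{r}\'ak and Postle \cite{dp} and Postle and Smith-Roberge \cite{psr} bounded the density of $C_5$-critical and $C_7$-critical graphs, respectively. Jafari's shifted approximation lemma \cite{jafari}, which builds on a lemma of Alon, Buci\'c and Davies, gives more. Applied to the incidence matrix of a graph of girth $g$ with $\mad(G)\leq d$, where $d\ge2$, it bounds the circular chromatic number $\chi_c(G)$ by $dg/(g-1)$. Thus any fixed density below $2+\frac1t$ forces a $C_{2t+1}$-colouring at large girth. To our knowledge, this is the best bound available for general $t$.

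In the other direction, Postle and Smith-Roberge \cite{psr} used subdivisions of Ore graphs to show that no density argument can reach $2+\frac{2}{2t-1}$. Their examples have girth $6t-3$. Our first main result shows that once the girth is large, obstructions at this density affect only a vanishing fraction of the edges, and that this is false at every larger density.

\begin{thm}\label{oddcycle}
Let $t\geq 1$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item If $G$ has girth at least $g\ge3$ and $\mad(G)\leq 2+\frac{2}{2t-1}$, then $G$ can be made $C_{2t+1}$-colourable by deleting at most $32t^2e(G)/g$ edges.
\item For every $d>2+\frac{2}{2t-1}$ there is $\eta>0$ such that there are graphs $G$ of arbitrarily large girth with $\mad(G)\leq d$ that cannot be made $C_{2t+1}$-colourable by deleting at most $\eta e(G)$ edges.
\end{enumerate}
\end{thm}

This is one case of a complete description of the thresholds for circular colouring. For coprime integers $p\geq 2q\geq 2$, the \emph{circular clique} $K_{p/q}$ has vertex set $\mathbb Z_p$, with $i$ adjacent to $i+q,\dots,i+p-q$. Thus $K_{(2t+1)/t}\cong C_{2t+1}$ and $K_{k/1}=K_k$. All fractions are written in lowest terms.

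\begin{defs}
For a fraction $p/q\geq 2$ and a real number $d\geq 2$, let
\[
\theta(p/q)=\frac{2(p-1)}{2q-1}\qquad\text{and}\qquad c(d)=\min\{r\in\mathbb Q: r\geq 2,\ \theta(r)\geq d\}.
\]
\end{defs}

We show in Lemma \ref{stairs} that the minimum exists and that $c(d)\leq d$. The function $c$ is a staircase. It equals $2+\frac1t$ on the whole interval $[2+\frac1t,\,2+\frac{2}{2t-1}]$, and it equals $\lceil d/2\rceil+1$ for $d\geq3$.

A map $\phi:V(G)\to V(H)$ \emph{violates} an edge $uv$ if $\phi(u)\phi(v)\notin E(H)$. Our upper bound treats every edge equally.

\begin{thm}\label{upper}
Let $d\geq2$ and $c(d)=p/q$. If $G$ has girth at least $g\ge3$ and $\mad(G)\leq d$, then there is a random map from $V(G)$ to $V(K_{p/q})$ that violates each edge with probability at most $8p(2q-1)/g$.
\end{thm}

One further hypothesis lets us repair the violated edges. It is the familiar property of sparse random graphs that small vertex sets are close to forests.

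\begin{defs}
A graph $G$ is \textnormal{$(\alpha,\gamma)$-sparse} if every set $X\subseteq V(G)$ with $|X|\leq\alpha v(G)$ spans at most $(1+\gamma)|X|$ edges.
\end{defs}

\begin{thm}\label{sparse}
For all $d\geq2$ and $\delta>0$ there is $\gamma>0$ with the following property. For every $\alpha>0$ there is $g$ such that every $(\alpha,\gamma)$-sparse graph $G$ of girth at least $g$ with $\mad(G)\leq d$ satisfies $\chi_c(G)\leq c(d)+\delta$.
\end{thm}

Both theorems are best possible for every $d$.

\begin{thm}\label{lower}
Let $d\geq 2$, and let $r$ be a fraction with $2\leq r<c(d)$. There is $\eta>0$ with the following property. For every $\gamma>0$ there is $\alpha>0$ such that, for every $g$, some $(\alpha,\gamma)$-sparse graph $G$ of girth at least $g$ with $\mad(G)\leq d$ cannot be made $K_r$-colourable by deleting at most $\eta v(G)$ vertices.
\end{thm}

Here $K_r$ denotes the circular clique. For ordinary $k$-colouring the threshold is $\theta(k)=2(k-1)$. Alon and Tarsi \cite{at} proved that bipartite graphs of this density are $k$-choosable. Kostochka and Stiebitz \cite{ks} proved that triangle-free $k$-chromatic graphs have maximum average degree at least $2k-o(k)$. Alon, Kostochka, Reiniger, West and Zhu \cite{akrwz} constructed graphs of arbitrary girth with $\mad(G)\leq 2(k-1)$ that are not $k$-colourable. Their examples show that the violated edges in Theorem \ref{upper} cannot be avoided in general.

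Our results do not settle Conjecture \ref{conj}. Nor do they bound the density of all $C_{2t+1}$-critical graphs, which was the question asked in \cite{psr}, since a critical graph is only one edge away from being colourable.

\subsection{Outline}
Section 2 collects facts about circular cliques, and reduces Theorem \ref{upper} to a statement about maximal colourable subgraphs that holds for an arbitrary target. Section 3 describes the structure that prevents an edge from being added to such a subgraph. In Section 4 we use discharging to show that this structure is dense. We prove Theorem \ref{sparse} in Section 5, and Theorems \ref{lower} and \ref{oddcycle} in Section 6. Section 7 lists open questions.

\section{Preliminaries}

Graphs are finite and simple unless stated otherwise. For $A\subseteq V(H)$, we let $N(A)$ be the union of the neighbourhoods of the vertices in $A$.

\subsection{Circular Cliques}

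For real $r\geq2$, a \emph{circular $r$-colouring} maps the vertices of a graph to $\mathbb R/\mathbb Z$ so that adjacent vertices are at distance at least $1/r$. The least such $r$ is $\chi_c(G)$, and $G$ is $K_{p/q}$-colourable if and only if $\chi_c(G)\leq p/q$; see \cite{bh,zhu}.

The following parameter measures how restrictive a single edge can be.

\begin{defs}
For a graph $H$, let $f(H)$ be the maximum of $|A|+|B|-1$ over all nonempty sets $A,B\subseteq V(H)$ with $B\cap N(A)=\emptyset$.
\end{defs}

The sets $A$ and $B$ may intersect, so $f(H)\geq1$.

\begin{lemma}\label{expand}
$f(K_{p/q})=2q-1$.
\end{lemma}
\begin{proof}
The set $N(A)$ is obtained from $A+q$ by applying the operation $S\mapsto S\cup(S+1)$ exactly $p-2q$ times. This operation enlarges every nonempty proper subset of $\mathbb Z_p$. Hence if $N(A)\neq\mathbb Z_p$, then $|N(A)|\geq|A|+p-2q$, and so $|A|+|B|\leq 2q$. Equality holds when $|A|=1$ and $B=\mathbb Z_p\setminus N(A)$.
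\end{proof}

The next lemma is essentially due to Bondy and Hell \cite{bh}. We set $K_{1/1}=K_1$.

\begin{lemma}\label{parent}
If $p/q\geq2$, then there is a fraction $p'/q'<p/q$ with $p'<p$ such that, for every vertex $x$, the graph $K_{p/q}-x$ is $K_{p'/q'}$-colourable. Moreover $p'/q'\geq2$, unless $p/q=2$, in which case $p'/q'=1$.
\end{lemma}
\begin{proof}
By symmetry we may take $x=0$. Choose $1\leq p'<p$ and $q'\ge1$ with $pq'-p'q=1$, and let $\phi(i)=\lfloor ip'/p\rfloor$. If $p\nmid i$, then $\phi(i+q)=\phi(i)+q'$. If $0<i<j<p$ are adjacent, then $i+q\leq j$ and $j+q\leq i+p$, so $q'\leq\phi(j)-\phi(i)\leq p'-q'$. If $p/q>2$, then $K_{p/q}-0$ has an edge, and so $p'\geq 2q'$.
\end{proof}

\subsection{The Staircase}

\begin{lemma}\label{stairs}
For every $d\geq2$, the number $c(d)$ exists and is at most $d$. Furthermore:
\begin{enumerate}[label=(\roman*)]
\item $c(d)=2+\frac1t$ if $2+\frac1t\leq d\leq 2+\frac2{2t-1}$, and $c(d)>2+\frac1t$ if $d>2+\frac2{2t-1}$;
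\item $c(d)=\lceil d/2\rceil+1$ if $d\geq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=p/q$ we have $\theta(r)=r+\frac{r-2}{2q-1}$. Suppose some fraction $r_0<d$ has $\theta(r_0)\geq d$. Every $r=p/q\leq r_0$ with $\theta(r)\geq d$ then satisfies $\frac{r_0-2}{2q-1}\geq d-r_0$. There are finitely many such $r$, so the minimum exists. If $d$ is irrational, then any convergent of $d$ that lies below $d$ and has a large enough denominator can serve as $r_0$. If $d$ is rational and no $r_0$ exists, then $c(d)=d$.

For (i), note that $\theta(2+\frac1t)=2+\frac2{2t-1}$. If $p/q<2+\frac1t$ and $s=p-2q$, then $q\geq ts+1$, and so $\theta(p/q)=2+\frac{2s}{2q-1}<2+\frac1t$.

For (ii), let $k=\lceil d/2\rceil+1$, so that $\theta(k)\geq d$. If $p/q<k$, then $\theta(p/q)\leq\frac{2(kq-2)}{2q-1}$. This is less than $3$ when $k=3$, and at most $2(k-2)<d$ when $k\geq4$.
\end{proof}

\subsection{Maximal Colourable Subgraphs}

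Theorem \ref{upper} comes from the following result. It requires no careful choice of the colourable subgraph: any maximal one will do.

\begin{thm}\label{maximal}
Let $H$ be a graph with $p$ vertices, and let $f=f(H)$. Let $G$ be a graph of girth at least $g\geq3$ with $\mad(G)\leq 2(p-1)/f$. If $G_0$ is an edge-maximal $H$-colourable spanning subgraph of $G$, then
\[
e(G)-e(G_0)\leq\frac{8pf}{g}\,e(G).
\]
\end{thm}

The deduction uses the standard analysis of the greedy algorithm for independence systems \cite{kh}.

\begin{proof}[Proof of Theorem \ref{upper} from Theorem \ref{maximal}]
Let $H=K_{p/q}$ and $\eta=8p(2q-1)/g$. By Lemma \ref{expand}, we have $\mad(G)\leq\theta(p/q)=2(p-1)/f(H)$.

Give the edges nonnegative weights, and list them as $e_1,\dots,e_m$ so that their weights satisfy $w_1\geq\dots\geq w_m$. Put $w_{m+1}=0$. Examine the edges in this order, accepting an edge if the accepted edges remain $H$-colourable and rejecting it otherwise. For each $j$, the accepted edges among $e_1,\dots,e_j$ form a maximal $H$-colourable subgraph of the graph with these $j$ edges. By Theorem \ref{maximal}, at most $\eta j$ of them are rejected. The rejected edges thus have total weight at most
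\[
\sum_{j=1}^m(w_j-w_{j+1})\,\eta j=\eta\sum_{j=1}^m w_j.
\]
So for every weighting, some map violates at most an $\eta$ fraction of the weight. The minimax theorem now gives the required distribution on maps.
\end{proof}

\subsection{Outline of the Proof of Theorem \ref{maximal}}

We fix a colouring of $G_0$ and try to add a missing edge by recolouring a ball around it. The balls are trees, so the outcome is determined by sets of forbidden colours passed along the edges. This recursion is known in the study of random colouring as \emph{warning propagation} or \emph{whitening} \cite{mm,parisi}; see Molloy \cite{molloy} for the related notion of frozen vertices. Here we apply it to an arbitrary colouring of a fixed graph.

The forbidden sets shrink as the radius grows, so at some radius they are almost all stable. Since no missing edge can be added, the stable sets support one another throughout a subgraph containing all the missing edges. The key point is that an edge can pass a large set in one direction only if it is largely redundant in the other. Discharging turns this into a lower bound of $(p-1)/f$ edges per vertex, with a surplus for each missing edge.

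\section{Structure of Maximal Colourable Subgraphs}

Throughout Sections 3 and 4, we let $H$, $p$, $f$, $G$, $g$ and $G_0$ be as in Theorem \ref{maximal}. We fix a homomorphism $\sigma:G_0\to H$ and let $M=E(G)\setminus E(G_0)$. An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E(G_0)$.

\subsection{Warnings}

\begin{defs}
For each arc $(u,v)$, let $F_0(u,v)=V(H)\setminus N(\{\sigma(u)\})$. For $i\geq0$, define
\begin{align*}
A_i(u,v)&=V(H)\setminus\bigcup_{w\in N_{G_0}(u)\setminus\{v\}}F_i(w,u),\\
F_{i+1}(u,v)&=V(H)\setminus N(A_i(u,v)),\\
L_i(u)&=V(H)\setminus\bigcup_{w\in N_{G_0}(u)}F_i(w,u).
\end{align*}
\end{defs}

Informally, $F_i(u,v)$ consists of the colours that $u$ forbids at $v$, even when we may recolour $i$ levels of the branch starting at $u$.

\begin{lemma}\label{mono}
For every arc $(u,v)$ and every $i\geq0$, we have $F_{i+1}(u,v)\subseteq F_i(u,v)$ and $|F_i(u,v)|\leq f$. For every vertex $u$, we have $\sigma(u)\in L_i(u)$.
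\end{lemma}
\begin{proof}
Since $\sigma$ is a homomorphism, $\sigma(u)\notin F_0(w,u)$ for every arc $(w,u)$. Thus $\sigma(u)\in A_0(u,v)$, and so $F_1(u,v)\subseteq F_0(u,v)$. Shrinking the sets $F_i$ enlarges the sets $A_i$, which shrinks the sets $F_{i+1}$. The inclusions follow by induction, and they give $\sigma(u)\in L_i(u)$. Finally, $|F_0(u,v)|\leq f$ by the definition of $f$, applied to $\{\sigma(u)\}$ and $F_0(u,v)$.
\end{proof}

The next lemma is the only place where we use the maximality of $G_0$.

\begin{lemma}\label{blocked}
If $uv\in M$ and $2i+2<g$, then $L_i(v)\cap N(L_i(u))=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $a\in L_i(u)$ and $b\in L_i(v)$ are adjacent in $H$. Define the \emph{depth} of a vertex to be its distance from $\{u,v\}$ in $G_0+uv$, and let $U$ be the set of vertices of depth at most $i$. As $2i+2<g$, the set $U$ induces a tree in $G_0+uv$. In particular, each vertex of $U\setminus\{u,v\}$ has a unique neighbour of smaller depth, which we call its parent.

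Set $\phi(u)=a$ and $\phi(v)=b$, and let $\phi=\sigma$ outside $U$. We colour the rest of $U$ in order of increasing depth. If $x$ has depth $j\geq1$ and parent $y$, we choose $\phi(x)\in A_{i-j}(x,y)$ adjacent to $\phi(y)$. This is possible because the choice of $\phi(y)$ ensures that $\phi(y)\notin F_{i-j+1}(x,y)$.

It remains to check the edges $xw$ with $x\in U$ and $w\notin U$. Here $x$ has depth $i$, so $\phi(x)\notin F_0(w,x)$. That is, $\phi(x)$ is adjacent to $\sigma(w)$. Hence $\phi$ is a homomorphism from $G_0+uv$ to $H$, contradicting the maximality of $G_0$.
\end{proof}

\begin{lemma}\label{stable}
There are an integer $i\geq0$ with $2i+2<g$ and a set $Z\subseteq V(G)$ with $|Z|\leq 8fe(G)/g$ such that $F_{i+1}(u,v)=F_i(u,v)$ for every arc $(u,v)$ with $u\notin Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{mono}, the sum of $|F_i(u,v)|$ over all arcs is nonincreasing in $i$ and is at most $2fe(G)$. There are $\lfloor(g-1)/2\rfloor\geq g/4$ admissible values of $i$. For one of them, the sum drops by at most $8fe(G)/g$ in passing from $i$ to $i+1$. Let $Z$ consist of the first vertices of the arcs whose sets change at that step.
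\end{proof}

We fix such $i$ and $Z$, and write $F(u,v)$ for $F_i(u,v)$.

\subsection{Relevant Arcs}

We now discard the warnings that play no part in blocking $M$.

\begin{defs}\label{relevant}
The set of \textnormal{relevant} arcs is the smallest set that contains an arc $(w,u)$ whenever the following three conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $u\notin Z$;
\item $F(w,u)\neq\emptyset$;
\item $u$ is an end of an edge of $M$, or $(u,v)$ is relevant for some $v\neq w$.
\end{enumerate}
We let $X$ consist of the ends of the edges of $M$ and the first vertices of the relevant arcs.
\end{defs}

By minimality, every relevant arc satisfies (a)--(c). In particular, both of its vertices lie in $X$. For $u\in X$, define
\[
A(u)=\begin{cases}
\{\sigma(u)\}&\text{if }u\in Z,\\[1mm]
V(H)\setminus\displaystyle\bigcup_{(w,u)\text{ relevant}}F(w,u)&\text{if }u\notin Z.
\end{cases}
\]
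By Lemma \ref{mono}, $\sigma(u)\in A(u)$. If $(w,u)$ is relevant, let $P(w,u)$ be the set of colours that lie in $F(w,u)$ but in $F(w',u)$ for no other relevant arc $(w',u)$. These are the colours forbidden at $u$ by $w$ alone. If $(w,u)$ is not relevant, let $P(w,u)=\emptyset$.

\begin{lemma}\label{arcbound}
If $(u,v)$ is relevant, then $|F(u,v)|+|P(v,u)|+|A(u)|-1\leq f$.
\end{lemma}
\begin{proof}
If $u\in Z$, then $P(v,u)=\emptyset$ and $|A(u)|=1$, so the claim follows from Lemma \ref{mono}. Suppose $u\notin Z$. Every arc $(w,u)$ with $w\neq v$ and $F(w,u)\neq\emptyset$ is relevant. Hence $A_i(u,v)$ is the disjoint union of $A(u)$ and $P(v,u)$. By Lemma \ref{stable}, the nonempty set $F(u,v)$ equals $V(H)\setminus N(A_i(u,v))$. The claim now follows from the definition of $f$.
\end{proof}

\begin{lemma}\label{missingbound}
If $uv\in M$, then $|A(u)|+|A(v)|-1\leq f$.
\end{lemma}
\begin{proof}
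If $u\notin Z$, then every arc $(w,u)$ with $F(w,u)\neq\emptyset$ is relevant, and so $A(u)=L_i(u)$. If $u\in Z$, then $A(u)\subseteq L_i(u)$ by Lemma \ref{mono}. The same holds for $v$. By Lemma \ref{blocked}, $A(v)\cap N(A(u))=\emptyset$, and the claim follows from the definition of $f$.
\end{proof}

\section{Discharging}

Each edge of $G[X]$ starts with charge $f$, and each vertex of $X$ starts with charge $0$. Charge moves from edges to vertices by the following rules.

\begin{itemize}
\item[\textbf{R1.}] For each relevant arc $(w,u)$, the edge $wu$ sends $\frac12(|F(w,u)|+|P(w,u)|)$ to $u$.
\item[\textbf{R2.}] For each relevant arc $(u,v)$, the edge $uv$ sends $\frac12(|A(u)|-1)$ to $u$ if $(v,u)$ is relevant, and sends $|A(u)|-1$ to $u$ otherwise.
\item[\textbf{R3.}] Each edge of $M$ sends $|A(u)|-1$ to each of its ends $u$.
\end{itemize}

\begin{lemma}\label{edges}
Every edge of $G[X]$ ends with nonnegative charge, and every edge of $M$ ends with charge at least $1$.
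\end{lemma}
\begin{proof}
By Lemma \ref{missingbound}, an edge of $M$ sends at most $f-1$. Now let $uv\in E(G_0)$. If neither of its arcs is relevant, it sends nothing. If only $(u,v)$ is relevant, then since $P(u,v)\subseteq F(u,v)$, it sends at most $|F(u,v)|+|A(u)|-1$. This is at most $f$ by Lemma \ref{arcbound}. If both arcs are relevant, it sends
\[
\tfrac12\big(|F(u,v)|+|P(v,u)|+|A(u)|-1\big)+\tfrac12\big(|F(v,u)|+|P(u,v)|+|A(v)|-1\big),
\]
which is at most $f$ by two applications of Lemma \ref{arcbound}.
\end{proof}

\begin{lemma}\label{vertices}
Every vertex $u\in X\setminus Z$ ends with charge at least $p-1$.
\end{lemma}
\begin{proof}
Each colour outside $A(u)$ lies in $F(w,u)$ for some relevant arc $(w,u)$. If there is exactly one such arc, the colour also lies in $P(w,u)$ and contributes $1$ under R1. Otherwise it contributes $\frac12$ at least twice. Hence $u$ receives at least $p-|A(u)|$ under R1.

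It remains to find a further $|A(u)|-1$. If $u$ is an end of an edge of $M$, then R3 provides it. If there are two relevant arcs with first vertex $u$, then R2 provides at least half of it from each. Otherwise, since $u\in X$, there is exactly one relevant arc $(u,v)$. The arc $(v,u)$ then fails condition (c) of Definition \ref{relevant}, and so R2 provides the full amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Vertices only receive charge. By Lemmas \ref{edges} and \ref{vertices},
\[
f\,e(G[X])\geq|M|+(p-1)(|X|-|Z|).
\]
Since $\mad(G)\leq2(p-1)/f$, the left side is at most $(p-1)|X|$. Therefore $|M|\leq(p-1)|Z|\leq 8pf\,e(G)/g$, by Lemma \ref{stable}.
\end{proof}

This also completes the proof of Theorem \ref{upper}. Because that theorem controls each edge separately, it has a consequence for the fractional chromatic number $\chi_f$ in which nothing is deleted.

\begin{cor}
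Fix $d\geq2$. Every graph $G$ of girth at least $g$ with $\mad(G)\leq d$ satisfies $\chi_f(G)\leq c(d)+O_d(1/g)$.
\end{cor}
\begin{proof}
Let $c(d)=p/q$. By Hakimi's theorem \cite{hakimi}, $G$ has an orientation with all out-degrees at most $\lceil d/2\rceil$. Take the random map of Theorem \ref{upper} and discard the tail of every violated edge. Among the remaining vertices, take those whose colour lies in an independently and uniformly chosen interval of $q$ consecutive colours. They form an independent set, which contains each vertex with probability at least $(q/p)(1-O_d(1/g))$.
\end{proof}

\section{Locally Sparse Graphs}

To prove Theorem \ref{sparse}, we enclose the violated edges in a small set that is close to a forest, recolour that set, and spread the change over the surrounding layers. The enclosing step follows an argument of {\L}uczak \cite{luczak} for random graphs. The recolouring step is the usual reduction of long paths, as in \cite{ggh}.

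\begin{proof}[Proof of Theorem \ref{sparse}]
Let $c(d)=p/q$ and $r=p/q+\delta$. Set
\[
\beta=\frac qp-\frac1r,\qquad T=\lceil1/\beta\rceil,\qquad\gamma=\frac1{4T}.
\]
Note that $0<\beta<\frac12$, so $T\geq3$. Given $\alpha$, choose $g>T$ with $16pqd(1+10T)/g\leq\alpha$. Let $G$ be as in the statement, with $n$ vertices.

By Theorem \ref{upper}, there is a set $M$ of at most $8pqdn/g$ edges such that $G-M$ has a circular $(p/q)$-colouring $\sigma:V(G)\to\mathbb R/\mathbb Z$. We may assume $M\neq\emptyset$. Let $X_0$ be the set of ends of edges of $M$, so that $(1+10T)|X_0|\leq\alpha n$.

An \emph{ear} of a set $X$ is a path of length between $2$ and $2T-1$ whose two ends are in $X$ and whose other vertices are not.

\medskip
\noindent\textbf{Claim 1.} \emph{Some set $X\supseteq X_0$ with $|X|\leq\alpha n$ has no ear.}

\smallskip
Start from $X=X_0$, and add the vertices of an ear for as long as there is one. After $j$ steps, $|X|\leq|X_0|+2Tj$, and $X$ spans at least $|X|-|X_0|+j$ edges. If $|X|\leq\alpha n$, then sparseness gives
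\[
j\leq|X_0|+\gamma|X|\leq2|X_0|+j/2.
\]
Thus $j\leq4|X_0|$ and $|X|\leq(1+8T)|X_0|$. After one more step the set has size at most $(1+10T)|X_0|\leq\alpha n$. By induction its size never exceeds $\alpha n$, which proves the claim.

\medskip
\noindent\textbf{Claim 2.} \emph{$G[X]$ has a circular $r$-colouring $\tau$.}

\smallskip
Suppose not, and let $J$ be a minimal subgraph of $G[X]$ with no circular $r$-colouring. Then $J$ is connected and has minimum degree at least two. The colour differences permitted along an edge form an interval of length $1-2/r\geq2\beta$. Hence any colouring of the ends of a path of length $T$ extends to the path. It follows that $J$ has no path of length $T$ whose internal vertices all have degree two in $J$.

As $g>T$, the graph $J$ is not a cycle. So $J$ is a subdivision of a multigraph $J'$ of minimum degree at least three, in which each edge is replaced by fewer than $T$ edges. Therefore
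\[
e(J)-v(J)=e(J')-v(J')\geq\frac{e(J')}3>\frac{e(J)}{3T}>\gamma v(J).
\]
This contradicts sparseness and proves the claim.

\medskip
For $x\in X$, let $h(x)\in[-\frac12,\frac12]$ be congruent to $\tau(x)-\sigma(x)$ modulo $1$. For a vertex $v$ at distance $j<T$ from $X$, choose a nearest vertex $\pi(v)\in X$ and let $s(v)=(1-j/T)\,h(\pi(v))$. For all other vertices let $s(v)=0$. We claim that $\sigma+s$ is a circular $r$-colouring of $G$.

It agrees with $\tau$ on $X$, so consider an edge $uv$ that does not have both ends in $X$. Then $uv\notin M$. If $u$ and $v$ are both at distance less than $T$ from $X$, then $\pi(u)=\pi(v)$. Indeed, otherwise the walk from $\pi(u)$ to $\pi(v)$ formed by $uv$ and two shortest paths would contain an ear. If one of $u$ and $v$ is at distance at least $T$ from $X$, then the other is at distance at least $T-1$. In both cases $|s(u)-s(v)|\leq1/(2T)\leq\beta$. Since $\sigma(u)$ and $\sigma(v)$ are at distance at least $q/p$, the new colours are at distance at least $q/p-\beta=1/r$.
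\end{proof}

\section{Constructions}

We build the graphs of Theorem \ref{lower} in layers. The earlier layers force every colour to be used often, and the last layer detects a pattern of colours that cannot be extended. Forcing a pattern in a sparse graph and then attaching an obstruction to it is also the strategy of \cite{akrwz}, although we use random attachments in place of augmented trees.

\subsection{Caterpillars}

A \emph{caterpillar} is a path $x_1\dots x_m$ together with pendant edges called \emph{legs}. The outer ends of the legs are not counted as vertices of the caterpillar.

\begin{lemma}\label{caterpillar}
Let $p/q\geq2$ and $d>\theta(p/q)$. There is a caterpillar with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each subpath with $u$ vertices, together with the legs at its vertices, has at most $du/2$ edges.
\item Some assignment of colours to the outer ends of the legs does not extend to a $K_{p/q}$-colouring.
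\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=2q-1$, $s=p-2q$ and $h=\gcd(s,f)$, so that $p-1=f+s$. Choose a large integer $m$ with $-ms\equiv h\pmod f$. Set $a_0=0$, and for $1\leq i\leq m$ let
\[
a_i=a_{i-1}+j_if-s.
\]
Here the integer $j_i\geq0$ is chosen so that $1\leq a_i\leq f$ when $i<m$, and so that $a_m=f+h$. These choices are possible because $a_{i-1}-s\leq f$ and $a_i\equiv-is\pmod f$. Each of $a_1,\dots,a_m$ is a positive multiple of $h$. We give $x_i$ exactly $j_i$ legs.

The subpath $x_{i+1}\dots x_{i+u}$ and its legs have
\[
u-1+j_{i+1}+\dots+j_{i+u}=\frac{(p-1)u+a_{i+u}-a_i-f}{f}
\]
edges. If the subpath is proper, then either $a_{i+u}\leq f$ or $a_i\geq h$, and so this number is at most $(p-1)u/f=\theta(p/q)u/2$. For the whole path it is at most $\theta(p/q)m/2+1$. Thus (i) holds when $m$ is large.

For (ii), we colour the legs in order, so that for each $i$ the vertices before $x_i$ and their legs forbid an interval of $a_{i-1}$ colours at $x_i$. This is vacuous for $i=1$. By choosing its colour, we can make a leg forbid any interval of $f$ colours. We place the $j_i$ intervals for the legs at $x_i$ end to end, following the interval already forbidden. Their total length, including that interval, is $a_i+s$.

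If $i<m$, this confines $x_i$ to an interval of $p-a_i-s\geq1$ colours. The neighbourhood of this interval is an interval of $p-a_i$ colours, so an interval of $a_i$ colours is forbidden at $x_{i+1}$, as required. If $i=m$, then $a_m+s\geq p$, and every colour is forbidden at $x_m$.
\end{proof}

\subsection{Random Layers}

We call a graph $G$ \emph{$\eta$-far from $H$} if $G-S$ is not $H$-colourable for any set $S$ of at most $\eta v(G)$ vertices.

\begin{proof}[Proof of Theorem \ref{lower}]
Repeated application of Lemma \ref{parent} gives fractions $1=r_0<r_1<\dots<r_k=r$, where $r_1=2$ and each $K_{r_i}$ with any vertex deleted is $K_{r_{i-1}}$-colourable. Since $r<c(d)$, we have $\theta(r_i)<d$ for all $i\geq1$.

Let $n$ be large, and let $G_0$ be a matching with $n$ edges. For $1\leq i\leq k$, we obtain $G_i$ from $G_{i-1}$ by adding $b_iv(G_{i-1})$ disjoint copies of the caterpillar given by Lemma \ref{caterpillar} for $r_i$ and $d$. The outer end of each leg is chosen from $V(G_{i-1})$, uniformly and independently. The positive integers $b_i$ are specified below and do not depend on $n$, $\gamma$ or $g$. For the moment we allow parallel edges.

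A \emph{block} is an edge of $G_0$ or the path of one of the caterpillars. Let $m$ and $\ell$ bound the numbers of vertices and legs of a block, and write $v(G_k)=Cn$. Any vertex set meets each block in disjoint subpaths. Assigning each leg to its own block, we see from Lemma \ref{caterpillar}(i) that $\mad(G_k)\leq d$.

\medskip
\noindent\textbf{Claim 1.} \emph{There are constants $b_i$ and $\eta_i>0$ such that, with probability tending to $1$, each $G_i$ is $\eta_i$-far from $K_{r_i}$.}

\smallskip
For $i=0$, take $\eta_0=\frac13$. Suppose that $G_{i-1}$ has $n'$ vertices and is $\eta_{i-1}$-far from $K_{r_{i-1}}$. Let $p_i=v(K_{r_i})$. Fix a set $S\subseteq V(G_{i-1})$ with $|S|\leq\eta_{i-1}n'/2$, and a $K_{r_i}$-colouring of $G_{i-1}-S$. Every colour is used on more than $\eta_{i-1}n'/2$ vertices. Otherwise, deleting $S$ and one colour class would leave a $K_{r_{i-1}}$-colourable graph.

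Call a new caterpillar \emph{bad} if its legs end outside $S$ and receive the colours in Lemma \ref{caterpillar}(ii). The new caterpillars are bad independently, each with probability at least $\rho=(\eta_{i-1}/2)^{\ell_i}$, where $\ell_i$ is their number of legs. By the Chernoff bound, the probability that at most $\rho b_in'/2$ of them are bad is at most $\exp(-\rho b_in'/8)$. There are at most $(p_i+1)^{n'}$ choices of $S$ and the colouring. Take $b_i\geq16\ln(p_i+1)/\rho$. Then with probability tending to $1$, every choice gives more than $\rho b_in'/2$ bad caterpillars.

To extend the colouring, we must delete a vertex from each bad caterpillar. Hence $G_i$ cannot be made $K_{r_i}$-colourable by deleting at most $\min(\eta_{i-1}/2,\rho b_i/2)\,n'$ vertices. Since $v(G_i)/n'$ is constant, the claim follows.

\medskip
\noindent\textbf{Claim 2.} \emph{For every $\gamma>0$ there is $\alpha>0$ such that $G_k$ is $(\alpha,\gamma)$-sparse with probability at least $\frac89$.}

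\smallskip
Suppose that a set $X$ meets $b$ blocks and spans more than $(1+\gamma)|X|$ edges. At most $|X|-b$ of these edges lie within blocks. So these $b\leq|X|$ blocks span more than $(1+\gamma)b$ legs. A given leg ends in a given set of $b$ blocks with probability at most $bm/n$. For $b\leq n/m$, the probability that some $b$ blocks span this many legs is therefore at most
\[
\binom{Cn}{b}2^{\ell b}\left(\frac{bm}{n}\right)^{(1+\gamma)b}\leq\left(\mathrm{e}\,C\,2^{\ell}m^{1+\gamma}\left(\frac bn\right)^{\gamma}\right)^b.
\]
If $\alpha$ is small enough, this is at most $10^{-b}$ for all $1\leq b\leq\alpha Cn$. Summing over $b$ proves the claim.

\medskip
Finally, consider a cycle of length less than $g$, counting a pair of parallel edges as a cycle. It meets some number $b<g$ of blocks, and it uses at least $b$ legs between them. For each $b<g$, the expected number of sets of $b$ blocks spanning at least $b$ legs is at most $(Cn)^b2^{\ell b}(bm/n)^b$, which does not depend on $n$. By Markov's inequality, with probability at least $\frac89$ all such cycles can be destroyed by deleting a number of vertices that is bounded independently of $n$.

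For large $n$, this event and the events of both claims occur simultaneously with positive probability. The graph left after the deletion is simple, has girth at least $g$, is $(\alpha,\gamma)$-sparse, and is $(\eta_k/2)$-far from $K_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddcycle}]
Part (i) is Theorem \ref{maximal} with $H=C_{2t+1}$, for which $p=2t+1$ and $f=2t-1$. For (ii), Lemma \ref{stairs} gives $c(d)>2+\frac1t$, so Theorem \ref{lower} applies with $r=2+\frac1t$. If deleting a set of edges makes a graph colourable, then so does deleting one end of each. Since $e(G)\leq dv(G)/2$, the result follows.
\end{proof}

\section{Open Questions}

The main question left open is whether the violated edges can be removed altogether when the density is strictly below the threshold.

\begin{question}\label{q}
Let $t\geq1$ and $d<2+\frac2{2t-1}$. Is every graph of sufficiently large girth with $\mad(G)\leq d$ $C_{2t+1}$-colourable?
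\end{question}

Theorem \ref{lower} shows that no larger bound on $d$ is possible. For $t=1$, the examples of \cite{akrwz} show that the inequality must be strict. The difficulty is that Theorem \ref{upper} does not control how the violated edges cluster, and in a graph with small dense subgraphs the set built in Section 5 may grow to contain every vertex.

Jaeger's original conjecture on orientations is false \cite{hlwz}, and the examples of \cite{psr} show that a proof of Conjecture \ref{conj} must use more than density. Our results show that the density in that conjecture is the right one when short cycles are absent and a vanishing fraction of the edges may be ignored. It would be interesting to find a version of Lemma \ref{arcbound} for recolourings of plane regions, in place of trees.

\end{document}
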